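\documentclass[12pt]{article}
\usepackage{latexsym}
\usepackage{amsmath,amssymb}

\newcommand{\proof}{{\noindent \bf Proof. }}
\newtheorem{thm}{Theorem}
\newtheorem{lem}{Lemma}

\newcommand{\F}{{\cal F}}
\newcommand{\G}{{\cal G}}
\newcommand{\D}{{\cal D}}
\newcommand{\kk}{{\bf k}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}


\begin{document}
\begin{titlepage}
\title{\bf PATH SEPARATION BY ALTERNATING CYCLES}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\begin{abstract}

An alternating 4--cycle of two Hamilton paths in $K_n$ takes two opposite edges from one path and the remaining two from the other. We prove that a family in which every two paths have such a cycle has at most $C^n$ members, for an absolute constant $C$. This answers a question of Cohen, Fachini and K\"orner. The best previous bound was $n^{n/2+o(n)}$. We obtain exponential bounds also for $C_4$--free graphs of bounded degree and for reversing families of words with bounded letter multiplicities, and show that boundedness is necessary in both cases. The proof rests on a nilpotent matrix of the kind that occurs in the counterexamples to the approximation problem for Banach spaces.

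\end{abstract}
\end{titlepage}

\section{Introduction}

How many Hamilton paths of $K_n$ can be chosen so that the union of any two contains a cycle of a prescribed kind? Questions of this form were introduced by K\"orner, Messuti and Simonyi \cite{KMS}. The first thing to decide about each of them is whether the answer is exponential in $n$ or larger. For triangles it is exponential, and Kov\'acs and Solt\'esz \cite{KS} found its exact value. For cycles of a fixed even length it is superexponential, see \cite{CFK,S,HS,BT}.

Let $M(n,4)$ be the answer for cycles of length four. Cohen, Fachini and K\"orner \cite{CFK} proved that $M(n,4)\geq \lfloor n/2\rfloor!$, and Harcos and Solt\'esz \cite{HS} that $M(n,4)=n^{n/2+o(n)}$. Two paths can share out the edges of a 4--cycle in three ways. The cycles consisting of two consecutive edges from each path already give $n^{n/2+o(n)}$. Those with three edges from one path give at most $3^n$ \cite{HS}. In the third case the cycle is {\em alternating}: two opposite edges come from one path and the other two from the other path. Write $A(n,4)$ for the largest size of a family of Hamilton paths in $K_n$ any two of which have an alternating 4--cycle. It was asked in \cite{CFK} whether $A(n,4)$ is superexponential. This is also the one case left undecided in \cite[Section 5]{HS}, and the best upper bound on record is that for $M(n,4)$.

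The question is tied to a conjecture of K\"orner about permutations, see \cite{El}. Two words $x$ and $y$ of the same length are {\em reversing} if there are positions $i$ and $j$ with
$$x_i=y_j\neq x_j=y_i,$$
and a family of words is reversing if any two of its members are. K\"orner conjectured that the largest size $R(n)$ of a reversing family of permutations of $[n]$ is at most exponential. After the superexponential upper bounds of F\"uredi, Kantor, Monti and Sinaimeri \cite{FKMS} and of Cibulka \cite{C}, the conjecture was recently proved by Lindzey, who used the characters of the symmetric group.

\medskip
{\bf Theorem} \cite{L}

For every $n\geq 2$ one has $R(n)\leq 2^{n-1}$.

\medskip
Since $A(n,4)\geq R(\lfloor n/2\rfloor)$ \cite{CFK}, an exponential bound on $A(n,4)$ implies K\"orner's conjecture. It asks for more, however. Orient the two paths and let $\sigma$ and $\tau$ be their successor maps. One source of alternating 4--cycles is a reversed pair in the lists of successors. Another is a vertex $p$ with
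\begin{equation}\label{eq:comm}
\sigma(p)\neq\tau(p) \qquad\mbox{and}\qquad \sigma\tau(p)=\tau\sigma(p).
\end{equation}
Condition (\ref{eq:comm}) is not a property of the quotient $\sigma^{-1}\tau$, and in Section \ref{sec:cross} we explain why the argument with characters does not extend to it.

Our main result, Theorem \ref{thm:main}, is that
$$A(n,4)=2^{\Theta(n)}.$$
Thus exactly one of the three kinds of 4--cycle gives superexponential growth. We deduce this from an extension of K\"orner's conjecture to words in which letters may be repeated a bounded number of times (Theorem \ref{thm:words}). The same bound holds with Hamilton paths replaced by arbitrary $C_4$--free graphs of bounded degree (Theorem \ref{thm:graphs}). Without a bound on the multiplicities or on the degrees both extensions are false (Theorem \ref{thm:unb}).

In the rank method of Haemers \cite{H} one bounds the size of a family by showing that the identity matrix indexed by it has small rank. We shall instead write this identity matrix as an infinite series, whose initial part has small rank and whose tail has small trace norm. Passing to an infinite series lets us use a matrix with square zero and nonzero trace, which cannot exist in finite dimensions. Such matrices go back to Grothendieck's formulation \cite{Gr} of the approximation problem, solved in the negative by Enflo \cite{En}. The first step of our construction is modelled on Davie's version \cite{Da} of Enflo's example. No result of Banach space theory is needed. For another recent use of Schatten norms in a zero--error problem see \cite{EA}.

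\section{A nilpotent matrix}

For a complex matrix $X$ with finitely many nonzero entries, let $\|X\|$ be its {\em trace norm}, the sum of its singular values. This norm does not change if rows or columns are permuted, it is multiplicative under tensor products, and it is at most the sum of the moduli of the entries. Further, $\|XY^\top\|$ is at most the product of the Frobenius norms of $X$ and $Y$.

Let $B$ be the set of all finite binary strings, including the empty one, and let $A=\Z_5\times B$. In this section rows and columns are indexed by $A\times B$. The {\em partial transpose} $X^\Gamma$ of a matrix $X$ is obtained by exchanging the $A$--components of the row index and the column index:
$$X^\Gamma\big((\alpha,\beta),(\alpha',\beta')\big)=X\big((\alpha',\beta),(\alpha,\beta')\big).$$
This operation is an involution and leaves the diagonal unchanged. As is well known in quantum information theory, it can change the trace norm considerably. We shall use the standard example, that the partial transpose of the matrix exchanging two tensor factors has rank one.

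\begin{lem}\label{lem:matrix}
There are matrices $T_0,T_1,T_2,\dots$ with finite, pairwise disjoint supports and the following properties.
\begin{enumerate}
\item[(i)] If $T_k(p,q)\neq 0$, then the four binary strings occurring in $p$ and $q$ have length at most $k+1$.
\item[(ii)] $\tr T_0=5$, and $\tr T_k=0$ for $k\geq 1$.
\item[(iii)] $\|T_k\|\leq 300\cdot 2^{-k/5}$.
\item[(iv)] The matrix $N=\sum_k T_k^\Gamma$ satisfies $\sum_{p,q,r}|N(p,q)N(q,r)|<\infty$ and $N^2=0$.
\end{enumerate}
\end{lem}

\proof
A {\em node} of depth $k$ is a pair $u=(a,b)$ of binary strings of the same length $k$, and we write $|u|=k$. There are four ways of appending one bit to $a$ and one to $b$. We number them $c=1,2,3,4$ and call the resulting nodes $uc$ the children of $u$. The nodes thus form a rooted tree with $4^k$ nodes of depth $k$. For $s\in\Z_5$ we abbreviate the index $((s,a),b)\in A\times B$ to $(s,u)$, and denote the corresponding unit column vector by $[s,u]$. We first construct a nilpotent matrix on these indices, and then relabel its rows and columns.

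\medskip
{\em A matrix on the tree}

Let $\omega=e^{2\pi i/5}$. For every node $u$ and every $c\in\{1,2,3,4\}$ put
$$e_{uc}=\sum_{s\in\Z_5}\big(\omega^{cs}[s,u]+[s,uc]\big),\qquad
h_{uc}=\sum_{s\in\Z_5}\big(\omega^{-cs}[s,u]-[s,uc]\big).$$
We claim that $h_y^\top e_z=0$ for any two nodes $y,z$ other than the root. For $y=z$ the product is $5-5$. If $y$ and $z$ are siblings, or one is a child of the other, the two supports meet in the five indices belonging to a single node, and the product is $\pm\sum_s\omega^{js}=0$ for some $j\not\equiv 0 \pmod 5$. In all other cases the supports are disjoint. Every index lies in only finitely many of these supports, so that
$$Z=\sum_{u}\sum_{c=1}^4 4^{-|u|-1}e_{uc}h_{uc}^\top$$
is well defined, and $Z^2=0$.

Put $\varepsilon_0=0$ and $\varepsilon_k=1$ for $k\geq 1$. For a node $u$ of depth $k$ we have
\begin{align}
Z\big((s,u),(s',u)\big)&=4^{-k-1}\sum_{c=1}^4\omega^{c(s-s')}-\varepsilon_k4^{-k},\label{eq:z1}\\
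Z\big((s,u),(s',uc)\big)&=-4^{-k-1}\omega^{cs},\label{eq:z2}\\
Z\big((s,uc),(s',u)\big)&=4^{-k-1}\omega^{-cs'},\label{eq:z3}
\end{align}
and every nonzero entry of $Z$ has one of these forms. Let $Z_k$ consist of the entries (\ref{eq:z1})--(\ref{eq:z3}) with $|u|=k$. The matrices $Z_k$ have disjoint supports and their sum is $Z$. The sum over $c$ in (\ref{eq:z1}) is $4$ if $s=s'$ and $-1$ otherwise. Hence $\tr Z_0=5$, while for $k\geq 1$ the whole diagonal of $Z_k$ vanishes.

The row and the column of an index of depth $k$ contain at most 30 nonzero entries each, all of modulus at most $2\cdot 4^{-k}$. Therefore
\begin{equation}\label{eq:abs}
\sum_{p,q,r}|Z(p,q)Z(q,r)|\leq\sum_{k\geq 0}5\cdot 4^k\,(60\cdot 4^{-k})^2<\infty.
\end{equation}

\medskip
{\em Exchanging bits}

The {\em type} of $(s,u)$ is the residue $t$ modulo 10 with $t\equiv s\pmod 5$ and $t\equiv |u|\pmod 2$. If $u=(a,b)$, let $\iota(s,u)$ be the index obtained by exchanging the bits $a_i$ and $b_i$ for all $i\leq|u|$ with $i\equiv t\pmod{10}$. The map $\iota$ preserves $s$ and the depth, so it is an involution. Define
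$$N_k(\iota p,\iota q)=Z_k(p,q),\qquad T_k=N_k^\Gamma,$$
all other entries of $N_k$ being zero. Property (i) is clear. As rows and columns have been relabelled in the same way, (ii) and (iv) follow from the corresponding properties of $Z$.

It remains to prove (iii). The moduli of the entries of $T_0$ add up to $5+20/4+200/4=60$, so let $k\geq 1$. By (\ref{eq:z1})--(\ref{eq:z3}), $Z_k$ is a linear combination of matrices
$$E=\sum_{|u|=k}[s,uc]\,[s',uc']^\top,$$
where $s,s',c,c'$ are fixed and one or both of the suffixes $c,c'$ are absent. There are 20 terms from (\ref{eq:z1}), all with $s\neq s'$ and with coefficient $-5\cdot 4^{-k-1}$, and 200 terms from (\ref{eq:z2}) and (\ref{eq:z3}), with coefficients of modulus $4^{-k-1}$. The moduli of the coefficients add up to $75\cdot 4^{-k}$.

Fix one of these matrices $E$. All of its nonzero rows have the same type $t$ and all of its nonzero columns the same type $t'$. Moreover $t\neq t'$, since either $s\neq s'$ or the depths differ by one. Call a position $i\in[k]$ {\em special} if it is congruent to $t$ or $t'$ modulo 10. The number $\ell$ of special positions satisfies $\ell\geq 2\lfloor k/10\rfloor\geq k/5-2$.

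Now relabel $E$ by $\iota$. Write $a_i,b_i$ for the bits of the row index and $a'_i,b'_i$ for those of the column index. The element of $\Z_5$ and the bits in position $k+1$, if there are any, are the same in all nonzero rows, and likewise in all nonzero columns. This stays true after partial transposition, so we only need to follow the first $k$ positions. The relabelled matrix has a 1 precisely when
$$(a_i,b_i)=(b'_i,a'_i)\ \mbox{ for special } i,\qquad (a_i,b_i)=(a'_i,b'_i)\ \mbox{ for the other } i.$$
Partial transposition exchanges $a_i$ with $a'_i$. The second condition is unaffected, whereas the first becomes
$$a_i=b_i\quad\mbox{and}\quad a'_i=b'_i,$$
which no longer ties the row to the column. The resulting matrix consists of $4^{k-\ell}$ all--one blocks of size $2^\ell\times 2^\ell$, on disjoint sets of rows and of columns. Its trace norm is $4^{k-\ell}2^\ell=4^k2^{-\ell}$. By the triangle inequality,
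$$\|T_k\|\leq 75\cdot 4^{-k}\cdot 4^k\cdot 2^{2-k/5}=300\cdot 2^{-k/5}.$$

\hfill$\Box$

\section{Crossing permutations}\label{sec:cross}

A {\em double permutation} of $[m]$ is a pair $f=(f_1,f_2)$ of permutations of $[m]$. We say that $f$ and $g$ {\em cross} if there are $v\neq w$ in $[m]$ with
$$f_1(v)=g_1(w)\qquad\mbox{and}\qquad f_2(w)=g_2(v).$$
This relation is symmetric and irreflexive. For double permutations with two equal components it is just the reversing relation.

In terms of the quotients $\pi_1=g_1^{-1}f_1$ and $\pi_2=g_2^{-1}f_2$, crossing means that $\pi_1(v)=w$ and $\pi_2(w)=v$. In particular, it occurs whenever $\pi_2=\pi_1^{-1}$ is not the identity. Every permutation is conjugate to its inverse. So a class function on $S_m\times S_m$ that vanishes on the quotients of all crossing pairs also vanishes at $(\pi,\pi)$ for every nontrivial $\pi$. It treats the $m!$ double permutations $(\pi,\pi)$ as if they were pairwise crossing, and for this reason the approach of \cite{L} cannot give a bound below $m!$ here.

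\begin{lem}\label{lem:cross}
A family of pairwise crossing double permutations of $[m]$ has at most $C_0^m$ members, where $C_0=2^{716}$.
\end{lem}

\proof
Let $\F$ be such a family and $M=|\F|$. We write the elements of $(A\times B)^m$ as pairs $\gamma=(\alpha,\beta)$ of maps $\alpha:[m]\to A$ and $\beta:[m]\to B$, and put $\gamma f=(\alpha\circ f_1,\beta\circ f_2)$. For every $f$ the map $\gamma\mapsto\gamma f$ is a bijection of $(A\times B)^m$. Given a sequence $\kk=(k_1,\dots,k_m)$ of nonnegative integers with sum $|\kk|$, let $T_\kk=T_{k_1}\otimes\dots\otimes T_{k_m}$, with the factors taken from Lemma \ref{lem:matrix}. Define a matrix $K_\kk$, with rows and columns indexed by $\F$, by the finite sum
\begin{align*}
K_\kk(f,g)&=\sum_\gamma T_\kk(\gamma f,\gamma g)\\
&=\sum_{\alpha,\beta}\ \prod_{u=1}^m T_{k_u}\Big(\big(\alpha f_1(u),\beta f_2(u)\big),\big(\alpha g_1(u),\beta g_2(u)\big)\Big).
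\end{align*}

\medskip
{\em The norm of a term}

By the singular value decomposition, $T_\kk$ is a combination of matrices $\xi\eta^\top$, where $\xi$ and $\eta$ are finitely supported unit vectors, with nonnegative coefficients of sum $\|T_\kk\|$. The contribution of $\xi\eta^\top$ to $K_\kk$ is $XY^\top$, where $X(f,\gamma)=\xi(\gamma f)$ and $Y(g,\gamma)=\eta(\gamma g)$. Both $X$ and $Y$ have $M$ rows of Euclidean length one, whence $\|XY^\top\|\leq M$. Together with (iii) this gives
\begin{equation}\label{eq:norm}
\|K_\kk\|\leq M\,\|T_\kk\|\leq M\cdot 300^m\,2^{-|\kk|/5}.
\end{equation}
In particular, the series $\sum_\kk K_\kk$ converges absolutely.

\medskip
{\em The sum of the series}

We claim that
\begin{equation}\label{eq:id}
\sum_\kk K_\kk=5^m I.
\end{equation}
On the diagonal we have $K_\kk(f,f)=\prod_u\tr T_{k_u}$, and the claim follows from (ii).

Let $f\neq g$, and choose $v\neq w$ and $i,j$ with $f_1(v)=g_1(w)=i$ and $f_2(w)=g_2(v)=j$. Fix $k_u$ for all $u\notin\{v,w\}$. It suffices to show that the sum of $K_\kk(f,g)$ over $k_v$ and $k_w$ is zero. Put
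$$p=\big(\alpha g_1(v),\beta f_2(v)\big),\qquad q=\big(\alpha(i),\beta(j)\big),\qquad r=\big(\alpha f_1(w),\beta g_2(w)\big).$$
The factor belonging to $v$ is $T_{k_v}^\Gamma(p,q)$, and the factor belonging to $w$ is $T_{k_w}^\Gamma(q,r)$. Summed over $k_v$ and $k_w$, their product becomes $N(p,q)N(q,r)$.

The sum over $k_v,k_w,\alpha,\beta$ converges absolutely. Indeed, $\alpha$ and $\beta$ are determined by the positions of the $m$ matrix entries they select, and the $T_k$ have disjoint supports. So the sum of the moduli of the terms is at most
$$\Big(\sum_{p,q,r}|N(p,q)N(q,r)|\Big)\prod_{u\notin\{v,w\}}\ \sum_{y,z}|T_{k_u}(y,z)|,$$
which is finite by (iv). We may therefore sum first over $\alpha(i)$ and $\beta(j)$, keeping the other values of $\alpha$ and $\beta$ fixed. These two variables occur only in the factors of $v$ and $w$. Since $v\neq w$, neither $g_1(v)$ nor $f_1(w)$ equals $i$, and neither $f_2(v)$ nor $g_2(w)$ equals $j$. Thus $p$ and $r$ stay fixed while $q$ runs through $A\times B$. The inner sum is a multiple of $\sum_qN(p,q)N(q,r)=0$, which proves (\ref{eq:id}).

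\medskip
{\em Cutting the series}

Let $L=110m$. Denote by $K'$ the sum of the $K_\kk$ with $|\kk|\leq L$, and by $K''$ the sum of the others. As $\sum_{k\geq 0}2^{-k/10}<15$, inequality (\ref{eq:norm}) yields
$$\|K''\|\leq M\cdot 300^m\,2^{-L/10}\sum_\kk 2^{-|\kk|/10}\leq M\Big(\frac{4500}{2048}\Big)^m\leq\frac{5^mM}{2}.$$
By (\ref{eq:id}), on the kernel of $K'$ the matrix $K''$ acts as multiplication by $5^m$. Hence at least $M-\rank K'$ of its singular values are $5^m$ or larger, and so
$$M\leq 2\rank K'.$$

Let $S$ be the set of those elements of $(A\times B)^m$ whose $2m$ binary strings have total length at most $2(L+m)$. If we write a comma after each string and pad with further commas, the strings are encoded by a ternary word of length $2L+4m$. Therefore $|S|\leq 5^m3^{2L+4m}$. If $|\kk|\leq L$ and $T_\kk(\gamma f,\gamma g)\neq 0$, then $\gamma f\in S$ by (i), and hence also $\gamma\in S$. Thus
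$$K_\kk(f,g)=\sum_{\gamma,\delta\in S}{\bf 1}[\gamma f=\delta]\;T_\kk(\delta,\gamma g).$$
This shows that every column of $K'$ lies in the span of the $|S|^2$ vectors $f\mapsto{\bf 1}[\gamma f=\delta]$. We conclude that
$$M\leq 2|S|^2\leq 2\cdot 25^m\,3^{448m}\leq 2^{716m}.$$

\hfill$\Box$

If two permutations $\sigma$ and $\tau$ of $[n]$ satisfy (\ref{eq:comm}), then $(\sigma^{-1},\sigma)$ and $(\tau^{-1},\tau)$ cross, with $v=\sigma(p)$ and $w=\tau(p)$. Consequently, a family of permutations any two of which commute at some point where they differ has at most $C_0^n$ members. The abelian subgroups of $S_n$ are examples of such families.

\section{Reversing words}

Let $R_d(n)$ be the largest size of a reversing family of words of length $n$ in none of which a letter occurs more than $d$ times. No restriction is placed on the alphabet. Clearly $R(n)\leq R_1(n)$.

\begin{thm}\label{thm:words}
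For every $d$ there is a constant $C_d$ such that
$$R_d(n)\leq C_d^{\,n}$$
for all $n$. One can take $C_d=e\,d^d\,C_0^{d^2}$.
\end{thm}

\proof
It is enough to consider a finite family. Map the letters independently and uniformly at random into $[n]$. On the letters of a given word this map is injective with probability at least $n!/n^n\geq e^{-n}$. If it is injective on the letters of each of two reversing words, their images are reversing, and in particular distinct. At the cost of a factor $e^n$ we may thus assume that the alphabet is $[n]$.

Append letters to each word so that every letter of $[n]$ occurs in it exactly $d$ times. The family remains reversing. Each word now defines a partition of $[dn]$ into sets $P_1,\dots,P_d$ of size $n$, where $P_r$ consists of the positions at which a letter makes its $r$-th appearance. At the cost of a further factor $d^{dn}$ we may assume that this partition is the same for all the words.

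For a word $x$, let $x^r(v)\in P_r$ be the position of the $r$-th appearance of $v$. Once each $P_r$ is identified with $[n]$ in a fixed way, $x^r$ is a permutation of $[n]$. We assign to $x$ the double permutation of $[d]^2\times[n]$ given by
$$f_1(r,s,v)=\big(r,s,x^r(v)\big),\qquad f_2(r,s,v)=\big(r,s,x^s(v)\big).$$
Suppose that $x_i=y_j=v$ and $x_j=y_i=w$, where $v\neq w$, $i\in P_r$ and $j\in P_s$. Then $x^r(v)=i=y^r(w)$ and $x^s(w)=j=y^s(v)$. Hence the double permutations assigned to $x$ and $y$ cross at $(r,s,v)$ and $(r,s,w)$. Lemma \ref{lem:cross} with $m=d^2n$ completes the proof.

\hfill$\Box$

\section{Alternating cycles}

We can now answer the question of \cite{CFK}.

\begin{thm}\label{thm:main}
There is an absolute constant $C$ such that
$$2^{\lfloor (n-1)/3\rfloor}\leq A(n,4)\leq C^n.$$
\end{thm}

\proof
The lower bound is included only for completeness, as better ones are given in \cite{CFK} and \cite{HS}. Cut the path $1,2,\dots,n$ into $\lfloor (n-1)/3\rfloor$ edge--disjoint subpaths of three edges and a remainder. Each such subpath $a,b,c,d$ may be kept or replaced by $a,c,b,d$. Two paths that differ in this choice have the alternating cycle $a,b,d,c$.

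For the upper bound we first filter the family by positions, as is done in \cite{CFK} and \cite{HS}. Orient every path, and colour each vertex by its position on the path modulo 3. At the cost of a factor $3^n$ we may assume that all the paths give the same colouring. To a path we assign the word of length $2n$ that lists the successors of the vertices $1,\dots,n$ and then their predecessors, with an extra letter in the two places where there is none. No letter occurs more than twice. We show that these words form a reversing family.

Consider a 4--cycle in the union of two of the paths, $P$ and $Q$, with two opposite edges in $P$. No third edge of the cycle is in $P$, since the fourth would then join two vertices of the same colour. So the other two edges are in $Q$. The cycle is properly coloured with three colours, and hence two opposite vertices $v$ and $w$ have the same colour. Name the other two vertices $p$ and $r$ so that
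$$pv,\ rw\in P\qquad\mbox{and}\qquad pw,\ rv\in Q.$$
The colours determine whether a neighbour of a vertex is its successor or its predecessor. Therefore one of the two positions belonging to $p$ holds $v$ in the word of $P$ and $w$ in the word of $Q$. Similarly, one of the positions belonging to $r$ holds $w$ in the word of $P$ and $v$ in the word of $Q$. The two words are reversing, and Theorem \ref{thm:words} gives
$$A(n,4)\leq 3^nR_2(2n)\leq(3C_2^2)^n.$$

\hfill$\Box$

\section{Other graphs}

The exponential bound is not peculiar to paths. In extending it we have to exclude graphs that contain a 4--cycle themselves, because a common 4--cycle of two graphs is alternating. Apart from this, a bound on the degrees is all that is needed.

\begin{thm}\label{thm:graphs}
For every $\Delta\geq 1$ there is a constant $C(\Delta)$ with the following property. Let $\G$ be a family of $C_4$--free graphs on $[n]$ with maximum degree at most $\Delta$. Suppose that the union of any two members contains a 4--cycle with two opposite edges in the same member. Then
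$$|\G|\leq C(\Delta)^n.$$
\end{thm}

\proof
Every member has a vertex colouring with $q=\Delta^3+1$ colours in which distinct vertices at distance at most three have different colours. At the cost of a factor $q^n$ we may assume that one colouring serves for all the members. The edges of a member between any two colour classes then form a matching.

Next we get rid of the 4--cycles with four different colours. Take an ordered quadruple $V_1,V_2,V_3,V_4$ of distinct colour classes and a member $G$. The edges of $G$ between $V_i$ and $V_{i+1}$, $i=1,2,3$, partition $V_1\cup\dots\cup V_4$ into paths, possibly trivial, each of which meets every class at most once. Contract these paths. The edges of $G$ between $V_4$ and $V_1$ now form a multigraph of maximum degree at most two. It has no loops, since a loop would come from a 4--cycle of $G$. So it is 3--colourable. In other words, $V_1\cup\dots\cup V_4$ has a labelling with three labels such that the edges of $G$ between $V_i$ and $V_{i+1}$, $i=1,2,3$, join equal labels, and those between $V_4$ and $V_1$ join different labels. The union of two members with the same labelling has no 4--cycle running through $V_1,V_2,V_3,V_4$ in this order. At the cost of a factor $3^{q^4n}$ we may assume that, for every quadruple, all the members have the same labelling.

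Now consider a 4--cycle in $G\cup H$ with two opposite edges in $G$. It does not have four different colours, so two opposite vertices $v$ and $w$ have the same colour $c$. No third edge is in $G$, for then the four vertices would lie on a path of three edges in $G$ and would have different colours. Hence the other two vertices can be named $p$ and $r$ so that $pv,rw\in G$ and $pw,rv\in H$.

Assign to each member a word with set of positions $[n]\times[q]$. The letter in position $(z,j)$ is the neighbour of $z$ of colour $j$ if there is one, and otherwise a letter reserved for this position. No letter occurs more than $\Delta$ times. The words of $G$ and $H$ are reversing, in the positions $(p,c)$ and $(r,c)$. Thus
$$|\G|\leq\big(q\,3^{q^4}\big)^nR_\Delta(qn),$$
and Theorem \ref{thm:words} applies.

\hfill$\Box$

Theorem \ref{thm:graphs} also says something about arbitrary 4--cycles. Let $n$ be even and suppose that two Hamilton paths contain the same perfect matching. Of any two consecutive edges of either path, one is then common to both. It follows that every 4--cycle in their union has two opposite edges in the same path. Hence, in a family of Hamilton paths with a 4--cycle in every pairwise union, at most $C(2)^n$ members contain any given perfect matching. This gives $M(n,4)\leq C(2)^n(n-1)!!$, which is the upper bound of \cite{HS} up to an exponential factor, obtained without expanders.

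Finally, we show that the constants in Theorems \ref{thm:words} and \ref{thm:graphs} must tend to infinity with $d$ and $\Delta$. For this we recall the notion of Sperner capacity. Given a digraph $D$, call a set of words of length $n$ over its vertex set {\em $D$--separated} if for every ordered pair $x,y$ of distinct members some $(x_i,y_i)$ is an arc of $D$. Let $\D$ be a finite family of loopless digraphs on a common finite vertex set. Let $\Sigma(\D)$ be the upper limit, as $n\to\infty$, of $1/n$ times the logarithm of the largest size of a set that is $D$--separated for all $D\in\D$. For a distribution $\mu$ on the vertices, $\Sigma(D,\mu)$ is defined in the same way for the single digraph $D$, admitting only words whose letter frequencies are within $\epsilon$ of $\mu$ and then letting $\epsilon\to 0$. Gargano, K\"orner and Vaccaro \cite{GKV} proved that
\begin{equation}\label{eq:gkv}
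\Sigma(\D)=\max_\mu\,\min_{D\in\D}\,\Sigma(D,\mu).
\end{equation}

\begin{thm}\label{thm:unb}
For every $K>1$ there is a $d$ such that, for all large $n$,
$$R_d(n)\geq K^n,$$
and there are at least $K^n$ star forests on $[n]$, of maximum degree at most $d$, any two of which have an alternating 4--cycle.
\end{thm}

\proof
Choose an integer $t>K^6$, put $q=2^t$, and let $\D$ be the family of all tournaments on $[q]$. Any $2^{t-1}$ vertices of a tournament include $t$ that induce a transitive subtournament. So each $D\in\D$ contains disjoint transitive sets $Q_1,\dots,Q_r$ of size $t$ with $rt>q/2$.

Consider words of length $qj$. Reserve a block of $tj$ positions for each $Q_i$, and fill the remaining positions in a fixed way with $j$ copies of each of the remaining letters. Fill the block of $Q_i$ in all the ways that use each letter of $Q_i$ exactly $j$ times. We obtain $t^{rtj-o(j)}$ words, all with uniform letter frequencies. Suppose that two of them differ in the block of $Q_i$. As they use the same letters equally often there, each of them precedes the other, in the transitive order of $Q_i$, at some position. Hence this set of words is $D$--separated, and $\Sigma(D,\mu)\geq\frac12\log t$ for the uniform distribution $\mu$.

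By (\ref{eq:gkv}), for some $d\geq q$ there is a set $\F$ of at least $t^{d/3}$ words of length $d$ that is $D$--separated for every tournament $D$ on $[q]$. This set is reversing. Indeed, if two of its members $x$ and $y$ were not, the pairs $(y_i,x_i)$ with $x_i\neq y_i$ could be completed to a tournament, and no $(x_i,y_i)$ would be an arc of it.

Concatenate $\lfloor n/d\rfloor$ arbitrary members of $\F$, written in disjoint copies of the alphabet, and fill any remaining positions with a new letter. This gives $R_d(n)\geq|\F|^{\lfloor n/d\rfloor}$. Further, joining each position of a word of $\F$ to its letter produces a star forest on $d+q\leq 2d$ vertices, and the forests of two reversing words have an alternating 4--cycle. Disjoint unions of such forests, with isolated vertices added, give a family of size $|\F|^{\lfloor n/(2d)\rfloor}$ on $[n]$. Since $t>K^6$, both numbers exceed $K^n$ for large $n$.

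\hfill$\Box$

We have not tried to optimise the constants, and the true base of the exponential in Theorem \ref{thm:main} remains unknown. The theorem does not carry over literally to cycles of length six. In the construction of Solt\'esz \cite{S}, fixed edges are permuted between fixed vertices, and any two of the resulting $\lfloor (n-1)/3\rfloor!$ paths have a 6--cycle whose edges can be taken alternately from the two paths. Two edges of this cycle, however, belong to both. We do not know whether the growth is exponential for longer alternating cycles if common edges are not allowed.

\end{document}
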